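\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}\nc{\QQ}{\mathbb Q}
\nc{\ggo}{\mathfrak g}\nc{\hg}{\mathfrak h}\nc{\ngo}{\mathfrak n}\nc{\mg}{\mathfrak m}
\nc{\sg}{\mathfrak s}\nc{\zg}{\mathfrak z}\nc{\vg}{\mathfrak v}\nc{\qg}{\mathfrak q}
\nc{\cg}{\mathfrak c}\nc{\kg}{\mathfrak k}\nc{\pg}{\mathfrak p}\nc{\ug}{\mathfrak u}
\nc{\ag}{\mathfrak a}\nc{\dg}{\mathfrak d}\nc{\lgo}{\mathfrak l}\nc{\tgo}{\mathfrak t}
\nc{\la}{\langle}\nc{\ra}{\rangle}\nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\ad}{\operatorname{ad}}\nc{\Ad}{\operatorname{Ad}}\nc{\tr}{\operatorname{tr}}
\nc{\re}{\operatorname{Re}}\nc{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
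\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{SKT structures on solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arroyo and Nicolini proved that a nilmanifold with an invariant SKT structure is at most $2$-step nilpotent. We extend their theorem to all solvmanifolds: in real rank $r$, the nilradical is at most $(2r+2)$-step nilpotent. We construct compact examples attaining this bound for every $r\geq0$. The bound rests on a structure theorem for arbitrary solvable SKT Lie algebras: up to a modification which does not change the complex manifold, they are extensions of normal $j$-algebras by ideals which are at most $2$-step nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric is called \emph{strong K\"ahler with torsion} (SKT), or \emph{pluriclosed}, when its fundamental form satisfies $\partial\bar\partial\omega=0$. Equivalently, the torsion $3$-form of its Bismut connection is closed.

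This article deals with invariant SKT structures on solvmanifolds. By a \emph{solvmanifold} we mean a compact quotient $\Gamma\backslash G$ of a simply-connected solvable Lie group by a lattice, and a structure is \emph{invariant} if it lifts to a left-invariant one on $G$. Only the invariance of the complex structure matters, since SKT metrics can be averaged \cite{Uga07}.

For nilpotent $G$, Arroyo and Nicolini \cite{AN22} proved that such a structure forces $G$ to be at most $2$-step nilpotent, a statement which goes back to \cite{EFV12}. For solvable $G$, the known results concern special classes: low dimensions \cite{MS11,FP23}, almost abelian groups \cite{AL19}, certain semidirect products \cite{FKV15}, nilradicals of codimension two \cite{BF24} and $2$-step solvable groups \cite{FS20,FG26}. The closest to ours is due to Fusi and Gentili \cite{FG26}. They show that an SKT Lie algebra which is unimodular, completely solvable and $2$-step solvable is a semidirect product of $\mathfrak{aff}(\RR)^p$ with a $J$-invariant nilpotent ideal. This leaves the following problem.

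\begin{problem}\label{problem}
Is the nilradical of a solvmanifold with an invariant SKT structure at most $2$-step nilpotent? If not, what is the optimal bound?
\end{problem}

The \emph{real rank} of $G$ is the dimension of the space spanned by the real parts of the roots of its Lie algebra. It is at most the codimension of the nilradical, and it vanishes exactly when all the maps $\ad x$ have purely imaginary spectrum. Our main result settles Problem \ref{problem}.

\begin{theorem}\label{main}
Let $r\geq0$ be an integer.
\begin{enumerate}[\rm(i)]
\item If a solvmanifold $\Gamma\backslash G$ of real rank $r$ admits an invariant SKT structure, then the nilradical of $G$ is at most $(2r+2)$-step nilpotent.
\item There is a solvmanifold of real rank $r$ with an invariant SKT structure whose nilradical is exactly $(2r+2)$-step nilpotent.
\end{enumerate}
\end{theorem}

Nilmanifolds have $r=0$, so (i) contains the theorem of \cite{AN22}, which is also an ingredient of our proof. We deduce (i) from a structure theorem that needs neither a lattice nor unimodularity. Modifications and normal $j$-algebras are recalled in Section \ref{prelim}.

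\begin{theorem}\label{structure}
Let $(\ggo,J,\ip)$ be a solvable SKT Lie algebra of real rank $r$, with simply-connected group $G$. Then $\ggo$ has a completely solvable modification $\ggo^\phi$ with a $J$-invariant ideal $\mg$ such that $\mg$ is at most $2$-step nilpotent and $\ggo^\phi/\mg$ is a normal $j$-algebra of rank $r$. If $\ggo$ is completely solvable, then $\ggo^\phi=\ggo$.

Moreover, $(G,J)$ is Stein, and it has a holomorphic submersion onto a homogeneous bounded domain of rank $r$ with fibres biholomorphic to $\CC^k$, where $2k=\dim\mg$.
\end{theorem}

For solvable groups, this is an SKT analogue of the Vinberg--Gindikin fibration of homogeneous K\"ahler manifolds (see \cite{DN88}). Hasegawa conjectured the Stein property for every left-invariant complex structure on a simply-connected unimodular solvable group. It holds for nilpotent groups \cite{HRSTW26}, but fails in general \cite{Kan26}.

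The case $r=0$ has several geometric descriptions. In particular, it covers all SKT solvmanifolds with trivial canonical bundle.

\begin{corollary}\label{CY}
For a solvmanifold of complex dimension $n$ with an invariant SKT structure, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item its first Bott--Chern class vanishes;
\item its real rank is zero;
\item its universal cover is biholomorphic to $\CC^n$;
\item it has a finite holomorphic cover which is a torus or a $2$-step nilmanifold with an invariant SKT structure.
\end{enumerate}
\end{corollary}

Let us outline the proofs. The SKT condition makes the area in a holomorphic family of discs harmonic up to boundary terms, an idea from Ivashkovich's extension theory \cite{Iva04}. From this we deduce that $G$ is a pseudoconvex tower of bundles of lines and half-planes. The half-planes give plurisubharmonic characters of $G$, and $\mg$ is the common kernel of their Levi forms. If $\zg$ is the center of $\mg$, then the torsion turns $\zg\oplus\zg^*$ into a polarized variation of Hodge structure of weight two, to which $\mg/\zg$ is coupled as a variation of weight one. This yields an element of $\ggo^\phi$ whose eigenvalues are at least $-2r$ on $\zg$, at least $-r$ on $\mg/\zg$, and at least $1$ on the rest of the nilradical. Its eigenvalues on brackets of length $2r+3$ are therefore positive, and a lattice forces these brackets to vanish. The examples are built from the group $\mathsf U(r+1,r)$ and the units of a dihedral number field.

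Section \ref{prelim} fixes the notation and lists the results we quote. Section \ref{tools} contains the analytic and algebraic tools. Theorem \ref{structure}, Theorem \ref{main}(i) and Corollary \ref{CY} are proved in Section \ref{proofs}, and Theorem \ref{main}(ii) in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Solvable Lie groups and Lie algebras}
Throughout, $\ggo$ is a real solvable Lie algebra, $\ggo'=[\ggo,\ggo]$, and $G\subset G_\CC$ are the simply-connected groups of $\ggo\subset\ggo_\CC$. Their connected Lie subgroups are closed and simply connected, and the corresponding quotients are diffeomorphic to Euclidean spaces.

The \emph{roots} of $\ggo$ are the diagonal entries of $\ad$ in a triangular basis of $\ggo_\CC$. They vanish on the nilradical $\ngo\supset\ggo'$, and $\ggo$ is \emph{completely solvable} if they are real on $\ggo$. We put $\ngo_0=\ngo$ and $\ngo_k=[\ngo,\ngo_{k-1}]$, so that $\ngo$ is at most $k$-step nilpotent when $\ngo_k=0$.

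A lattice $\Gamma\subset G$ meets each $\exp\ngo_k$ in a lattice \cite[Chapters II and III]{Rag72}. Thus the character $\log|\det\Ad|_{\ngo_k}|$ vanishes on $\Gamma$, hence on $G$. That is,
\begin{equation}\label{unimod}
\tr(\ad x|_{\ngo_k})=0,\qquad x\in\ggo,\quad k\geq0.
\end{equation}

\subsection{Complex structures on solvable Lie groups}
Let $J$ be a complex structure on $\ggo$, and let $Q\subset G_\CC$ be the connected subgroup of the subalgebra $\qg=\ggo^{0,1}$. The map
\[
\iota:G\longrightarrow X:=G_\CC/Q,\qquad g\longmapsto gQ,
\]
is a $G$-equivariant local biholomorphism. We call $\ggo$ \emph{complete} if $\iota$ is bijective. For a $J$-invariant subalgebra $\hg$, the analogous groups are denoted by $H$, $H_\CC$ and $Q_H$.

\begin{lemma}\label{subcomplete}
Suppose that $\iota$ is injective and that $\exp(\hg_\CC)\cdot\iota(H)\subset\iota(G)$. Then $\hg$ is complete. In particular, $J$-invariant subalgebras of a complete Lie algebra are complete.
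\end{lemma}

\begin{proof}
The vector fields induced by $\hg_\CC$ are tangent to $\iota(H)$, which is a closed complex submanifold of $\iota(G)$. Their integral curves through $\iota(H)$ stay in $\iota(G)$, hence in $\iota(H)$. So $\iota(H)$ is an $H_\CC$-orbit, and the covering $H_\CC/Q_H\to\iota(H)$ is bijective because $H$ is simply connected.
\end{proof}

\subsection{SKT metrics on Lie groups}
A Hermitian Lie algebra $(\ggo,J,\ip)$ is \emph{SKT} when the $3$-form
\[
c(x,y,z)=-\la[Jx,Jy],z\ra-\la[Jy,Jz],x\ra-\la[Jz,Jx],y\ra
\]
is closed. This condition is linear in the metric and passes to $J$-invariant subalgebras. We use the following results from \cite[Theorem 1.2, Lemma 3.5 and its proof]{AN22} and \cite[Proposition 3.1]{EFV12}.

\begin{theorem}\label{AN}
A nilpotent SKT Lie algebra $\mg$ is at most $2$-step nilpotent and its center is $J$-invariant. Moreover, $\la[u,Ju],[w,Jw]\ra\geq0$ for all $u,w\in\mg$, and $[u,Ju]=0$ only if $u$ is central.
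\end{theorem}

\subsection{Modifications}
Let $T$ be a compact torus of automorphisms of $\ggo$ which commute with $J$ and act trivially on $\ggo/\ggo'$. Let $\phi:\ggo\to\tgo=\operatorname{Lie}T$ be linear, with $\phi(\ggo')=0$. As in the K\"ahler case \cite{DN88}, the \emph{modification} $\ggo^\phi$ is the space $\ggo$ with the same $J$ and the bracket
\[
[x,y]^\phi=[x,y]-\phi(x)y+\phi(y)x.
\]
Through $x\mapsto x-\phi(x)$, it is an ideal of $\tgo\ltimes\ggo$ complementary to $\tgo$. Its group $G^\phi$ acts holomorphically and simply transitively on $G=(T\ltimes G)/T$, so $G^\phi$ and $G$ are biholomorphic. The $T$-average of a left-invariant SKT metric is SKT and invariant under both groups. The roots of $\ggo$ and $\ggo^\phi$ have the same real parts.

\subsection{Normal $j$-algebras}\label{jalg}
A \emph{normal $j$-algebra} is a completely solvable Lie algebra $\sg$ with a complex structure and a form $\theta\in\sg^*$ such that $\theta([Jx,Jy])=\theta([x,y])$, and $\theta([Jx,x])>0$ for $x\neq0$. We recall their structure from \cite[Chapter 2]{PS69}.

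The group of $\sg$ is biholomorphic to a homogeneous bounded domain, whose rank is $r=\dim\sg/\sg'$. There are commuting elements $E_1,\dots,E_r\in\sg'$ such that the $JE_i$ span an abelian complement of $\sg'$, act diagonalizably, and satisfy $[JE_i,E_j]=\delta_{ij}E_j$. If $\{\alpha_i\}$ is the basis dual to $\{JE_i\}$, then every root occurring in $\sg'$ is of the form
\begin{equation}\label{roots}
\alpha_i,\qquad\tfrac12\alpha_i,\qquad\text{or}\qquad\tfrac12(\alpha_i\pm\alpha_j)\quad(i>j).
\end{equation}
The eigenspaces $\sg_0,\sg_{1/2},\sg_1$ of $\ad(\sum_iJE_i)$ satisfy $J\sg_1=\sg_0$, and $[Jy,\sum_iE_i]=y$ for $y\in\sg_1$.

\section{SKT solvable Lie groups}\label{tools}

\subsection{Pseudoconvexity}
Let $\dim\ggo=2n$, and choose a complete flag of ideals $I_i$ of $\ggo_\CC$. Let
\[
\ggo_\CC=\qg_0\supset\qg_1\supset\dots\supset\qg_n=\qg
\]
be the distinct subalgebras among the $\qg+I_i$. Let $Q_j$ and $G_j$ be the connected subgroups of $\qg_j$ and $\ggo\cap\qg_j$, and put
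\[
X_j=G_\CC/Q_j,\qquad Y_j=G/G_j.
\]
Since $\ggo+\qg_j=\ggo_\CC$, the natural map $Y_j\to X_j$ is a local diffeomorphism. It makes $Y_j$ a complex manifold, and $Y_n=(G,J)$.

For each $j\geq1$ there are consecutive ideals $I\supset I'$ with $I'\subset\qg_j$ and $\qg_{j-1}=\qg_j+I$. The group $\CC$ corresponding to $I/I'$ acts transitively on the fibres of $X_j\to X_{j-1}$. These are simply-connected curves, so we obtain a principal $\CC$-bundle, on which $G_\CC$ acts by fibrewise affine maps. Since $H^1(\CC^{j-1},\mathcal O)=0$, induction gives $X_j\cong X_{j-1}\times\CC\cong\CC^j$.

\begin{proposition}\label{tower}
If $\ggo$ is SKT, then each $Y_j\to X_j$ is injective. For a suitable holomorphic affine fibre coordinate $z$ over $Y_{j-1}$, either
\[
Y_j=Y_{j-1}\times\CC\qquad\text{or}\qquad Y_j=\{(w,z)\in Y_{j-1}\times\CC:\ \im z>f_j(w)\},
\]
with $f_j$ real-analytic and plurisubharmonic. In particular, $\iota$ is injective and $G$ is Stein.
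\end{proposition}

Let $\Delta$ be the unit disc. An \emph{escaping family} in a complex manifold $Y$ consists of an open disc $U\subset\CC$, a non-empty domain $U'\subset U$ which is not dense, and a holomorphic map $\Phi$ to $Y$ from a neighbourhood of
\[
(\bar\Delta\times U')\cup(\partial\Delta\times\bar U)
\]
with the following property: whenever $t_k\in U'$ converges to a point of $U\setminus U'$, the union of the discs $\Phi(\bar\Delta,t_k)$ is not relatively compact.

\begin{lemma}\label{area}
If $\ggo$ is SKT, then $G$ has no escaping family.
\end{lemma}

\begin{proof}
Suppose that $\Phi(s,t)$ is one. The coefficients of $\Phi^*\omega$ satisfy
\[
\partial_t\partial_{\bar t}g_{s\bar s}=\partial_s\partial_{\bar t}g_{t\bar s}+\partial_{\bar s}\partial_tg_{s\bar t}-\partial_s\partial_{\bar s}g_{t\bar t}.
\]
Let $a(t)$ be the area of the disc $\Phi(\cdot,t)$, for $t\in U'$. By Stokes' theorem, $\partial_t\partial_{\bar t}a$ is an integral over $\partial\Delta\times\{t\}$ which is defined and smooth for all $t\in U$. Hence $a-b$ is harmonic on $U'$ for some $b\in C^\infty(U)$.

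By homogeneity and Lelong's inequality, there are $\delta,\eta>0$ such that every closed analytic curve in a $\delta$-ball of $G$ passing through its center has area at least $\eta$. Our discs are connected and their boundaries lie in a fixed compact set. As $t$ tends to a point of $U\setminus U'$, their diameters tend to infinity, so they pass through the centers of arbitrarily many disjoint $\delta$-balls away from the boundaries. Thus $a(t)\to+\infty$.

It follows that $a-b$, extended by $+\infty$ on $U\setminus U'$, is superharmonic on $U$. It is finite on $U'$ and infinite on a non-empty open set, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Assume that $Y_j$ has no escaping family. We show that $Y_j$ has the stated form over $Y_{j-1}$, and that $Y_{j-1}$ has no escaping family. By Lemma \ref{area} and descending induction, this gives the stated form for all $j$. Injectivity and the Stein property then follow by ascending induction.

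Pull the bundle $X_j\to X_{j-1}$ back to $Y_{j-1}$. Then $Y_j$ is the universal cover of an open $G$-orbit $O\subset Y_{j-1}\times\CC$. We first observe that there is no holomorphic map $\Psi$ from a neighbourhood of $\bar\Delta\times\bar U$ to $Y_{j-1}\times\CC$ such that
\begin{equation}\label{hartogs}
\begin{gathered}
\Psi(\partial\Delta\times\bar U)\subset O,\quad\text{and}\quad E=\{t\in U:\Psi(\bar\Delta,t)\not\subset O\}\\
\text{is a proper subset of $U$ with non-empty interior.}
\end{gathered}
\end{equation}
Indeed, let $U'$ be a component of $U\setminus E$, let $A$ be a thin annulus around $\partial\Delta$, and let $U''$ be a disc slightly larger than $U$. The set $((\Delta\cup A)\times U')\cup(A\times U'')$ is simply connected by van Kampen's theorem. On it, $\Psi$ lifts to an escaping family in $Y_j$.

The fibre of $O$ over the base point is an open orbit of the connected group $G_{j-1}$, acting affinely on $\CC$. So it is a plane, a punctured plane or a half-plane. In the first case $Y_j=Y_{j-1}\times\CC$, and any escaping family in $Y_{j-1}$ would lift to $Y_j$.

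In the second case $O=\{z\neq f(w)\}$, with $f$ real-analytic. If $f$ were holomorphic, the vector fields of $\ggo$, and hence those of $\ggo_\CC$, would be tangent to its graph. But $\partial_z$ is one of the latter. So $f$ is not holomorphic, and over a suitable small holomorphic disc in $Y_{j-1}$ its graph is a totally real, real-analytic surface. In local holomorphic coordinates this surface is $\RR^2\subset\CC^2$. For small $\delta$, the map $\Psi(s,t)=(t-i\delta^2s^2,\delta s)$ with $|t|<\delta^2/2$ satisfies \eqref{hartogs}, with $E=\{\im t\geq0\}$. So this case does not occur.

In the third case $O=\{\im(e^{-i\vartheta(w)}z)>f(w)\}$, with $\vartheta$ and $f$ real-valued and real-analytic, and $Y_j=O$. The boundary of $O$ is Levi pseudoconvex. Otherwise, in suitable local coordinates,
\[
O=\Big\{\re z_1+\sum c_{kl}z_k\bar z_l+o(|z|^2)<0\Big\},\qquad c_{22}=-1,
\]
and $\Psi(s,t)=(t,\delta s,0,\dots,0)$ satisfies \eqref{hartogs} for small $\delta$ and $|t|\ll\delta^2$.

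Dilating $z$ and passing to the limit, we see that $\{\im(e^{-i\vartheta}z)>0\}$ is Levi pseudoconvex too. Near $z=e^{i\vartheta}$ and $z=-e^{i\vartheta}$ this domain is given by $\im\log z>\vartheta$ and $\im\log z<\vartheta+\pi$, respectively. So $\vartheta$ is pluriharmonic, say $\vartheta=\re h$ with $h$ holomorphic. Replacing $z$ by $e^{-ih}z$, we get $Y_j=\{\im z>f_j\}$, and pseudoconvexity says that $f_j$ is plurisubharmonic.

Finally, let $\Phi$ be an escaping family in $Y_{j-1}$. By the maximum principle, $f_j\circ\Phi<R$ on $(\bar\Delta\times U')\cup(\partial\Delta\times\bar U)$ for some constant $R$. Then $(\Phi,iR)$ is an escaping family in $Y_j$, a contradiction.
\end{proof}

\subsection{Existence of modifications}
Let $\hg\supset\ggo'$ be a $J$-invariant ideal. Its \emph{weights} are $0$ and the restrictions to $\hg_\CC$ of the roots of $\ggo$. A Cartan subalgebra $\cg$ of $\hg$ satisfies $\hg=\cg+\hg'$, so it gives a decomposition $\ggo_\CC=\bigoplus\ggo_\lambda$ into generalized weight spaces, indexed by the weights of $\hg$.

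\begin{lemma}\label{modify}
Suppose that $\ggo$ is SKT and that distinct weights of $\hg$ have distinct restrictions to $\hg^{0,1}$.
\begin{enumerate}[\rm(i)]
\item There is a modification $\ggo^\phi$ whose roots are real on $\hg$, and such that $\phi(x)=0$ for each $x\in\hg$ on which the roots of $\ggo$ are real.
\item If $\hg$ is complete, then $\cg$ can be chosen so that $J$ preserves every $\ggo_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\cg$, and take $y\in\hg^{0,1}$ on which the weights have distinct values. Then $y$ is regular in $\hg_\CC$, so $\Ad(a)y\in\cg_\CC$ for some $a\in H_\CC$. The $\ggo_\lambda$ are the generalized eigenspaces of $\ad(\Ad(a)y)$. Since $[y,\qg]\subset\qg$, the space $\Ad(a)\qg$ is the sum of its intersections with them.

If $\hg$ is complete, then $H_\CC=HQ_H$ and we may take $a\in H$. After replacing $\cg$ by $\Ad(a^{-1})\cg$, both $\qg$ and $\bar\qg$ are sums of their intersections with the $\ggo_\lambda$. This proves (ii).

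For $x\in\hg$, let $\phi(x)$ be the real derivation of $\ggo$ acting on $\ggo_\lambda$ as $i\im\lambda(x)$. The closure $T$ of $\exp\phi(\hg)$ is a compact torus which preserves $\hg$ and $\Ad(a)\qg$, and which acts trivially on $\ggo/\ggo'$. It acts on $H_\CC/Q_H$ by
\[
t\cdot(baQ_H)=t(b)aQ_H,
\]
and the map $bQ_H\mapsto\Ad(b)\qg$ is $T$-equivariant. The connected group $T$ permutes the open $H$-orbits, so it preserves the orbit of the base point. By Proposition \ref{tower} applied to $\hg$, this orbit is diffeomorphic to $H$. A smooth torus action on a Euclidean space has a fixed point, so $\Ad(g)\qg$ is $T$-invariant for some $g\in H$. After replacing $\cg$ by $\Ad(g^{-1})\cg$, the torus $T$ commutes with $J$. Any linear extension of $\phi$ to a map $\ggo\to\tgo$ gives (i).
\end{proof}

\subsection{Nilpotent ideals}\label{hodge}
Let $(\ggo,J,\ip)$ be Hermitian, and let $\mg$ be a $J$-invariant ideal which is at most $2$-step nilpotent and has $J$-invariant center $\zg$. Put $\vg=\mg/\zg$. The following construction is a piece of the description of SKT structures by Courant algebroids (see \cite{Cav20}). Let
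\[
W=\zg\oplus\zg,\qquad\kappa((z,y),(z',y'))=\la z,y'\ra+\la y,z'\ra,\qquad W_\pm=\{(z,\pm z)\}.
\]
We grade $W_\CC$ by
\[
W^1=\{(z,z):z\in\zg^{1,0}\},\qquad W^0=W_-\otimes\CC,\qquad W^{-1}=\overline{W^1},
\]
and we give $\vg^{1,0}$ and $\vg^{0,1}$ the degrees $\frac12$ and $-\frac12$. For $x\in\ggo$, let $A_x=\ad x|_\zg$ and $C_x=-A_{Jx}J-JA_{Jx}^t$, so that $\la C_xz,z'\ra=c(x,z,z')$. Define $\rho(x)\in\operatorname{End}W$ and $F:\Lambda^2\vg\to W$ by
\[
\rho(x)=\begin{bmatrix}A_x&0\\C_x&-A_x^t\end{bmatrix},\qquad F(u,w)=([u,w],-[Ju,Jw]).
\]
Note that $\rho(\mg)=0$.

\begin{lemma}\label{dictionary}
{\rm(i)} The map $F$ preserves degrees. For $Z\in\ggo^{1,0}$, the map $\rho(Z)$ is $\kappa$-skew and has components of degrees $0$ and $1$ only. These properties determine the second component of $F$ and the blocks $C_x$.

{\rm(ii)} For $x,y\in\ggo$ and $u,w\in\mg$,
\begin{align*}
dc(x,y,\zg,\zg)=0&\iff[\rho(x),\rho(y)]=\rho([x,y]),\\
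dc(x,u,w,\zg)=0&\iff\rho(x)F(u,w)=F([x,u],w)+F(u,[x,w]),\\
dc|_\mg=0&\iff\kappa(F\wedge F)=0.
\end{align*}
\end{lemma}

\begin{proof}
(i) The assertions on $F$ follow by evaluating on vectors of pure type, since $[\mg^{1,0},\mg^{1,0}]\subset\zg^{1,0}$. Next, $\rho(x)$ is $\kappa$-skew because $C_x$ is skew, and $\rho(x)(z,z)=(R_xz,R_xz)+(L_xz,-L_xz)$, where
\begin{equation}\label{blocks}
R_x=\tfrac12(A_x-A_x^t+C_x),\qquad L_x=\tfrac12(A_x+A_x^t-C_x).
\end{equation}
Write $A^-$ for the $J$-antilinear part of $A$. Integrability gives $A_{Jx}^-=JA_x^-$. Hence $C_x^-=-A_x^-+(A_x^-)^t$, so $R_x$ commutes with $J$. Also $(L_{Jx}+L_xJ)^t=A_{Jx}^--JA_x^-=0$, so $L_Z$ kills $\zg^{1,0}$. Thus the blocks $W^{\pm1}\to W^{\mp1}$ and $W^1\to W^0$ of $\rho(Z)$ vanish. By skewness, so does the block $W^0\to W^{-1}$.

If $C_Z$ is changed by a map $D$ and these properties persist, then $D$ is skew, kills $\zg^{1,0}$ and preserves $\zg^{0,1}$. So $D=0$.

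(ii) Put $h(u,w)=-[Ju,Jw]$, so that $c(u,w,z)=\la h(u,w),z\ra$ for $z\in\zg$. Expanding $dc$ gives
\begin{align*}
dc(x,y,z,z')&=\la(C_xA_y-A_x^tC_y-C_yA_x+A_y^tC_x-C_{[x,y]})z,z'\ra,\\
dc(x,u,w,z)&=\la C_x[u,w]-A_x^th(u,w)-h([x,u],w)-h(u,[x,w]),z\ra,
\end{align*}
and $dc|_\mg=-\la[\cdot,\cdot]\wedge h\ra=-\frac12\kappa(F\wedge F)$.
\end{proof}

The next lemma is an elementary homogeneous version of Schmid's $\mathsf{SL}_2$-orbit theorem \cite{Sch73}. In the polarized case one has $b'=b^*$.

\begin{lemma}\label{sl2}
Let $\epsilon\in\{0,1\}$, and let $a,b,b'$ be endomorphisms of a Hermitian vector space such that
\begin{equation}\label{relations}
[a^*,b]=-\epsilon b,\qquad[a,b']=\epsilon b',\qquad[b,b']=[a,a^*]-\epsilon(a+a^*).
\end{equation}
Assume also that $[a,b-b'^*]=-\epsilon(b-b'^*)$. Then $a-a^*$ commutes with $b$ and $b'$, and $P=a+a^*$ satisfies
\begin{equation}\label{triple}
[P,b']=2\epsilon b',\qquad[P,b]=-2\epsilon b,\qquad[b',b]=\epsilon P.
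\end{equation}
If moreover $b^{k+1}=b'^{k+1}=0$, then the eigenvalues of $a-a^*+b+b'$ have real parts in $[-\epsilon k,\epsilon k]$.
\end{lemma}

\begin{proof}
Let $N=[a,a^*]$ and $D=(\ad a+\epsilon)b=(\ad a+\epsilon)b'^*$. The first relation gives $(\ad a^*+\epsilon)D=-[N,b]$. For the trace inner product, $\ad a^*$ is the adjoint of $\ad a$. Therefore
\[
|D|^2=-\tr([N,b]b')=-\tr(N[b,b'])=-|N|^2,
\]
because $\tr(Na)=\tr(Na^*)=0$. So $D=N=0$, which gives the commutation relations.

The skew-Hermitian map $a-a^*$ commutes with $b+b'$, so it does not affect the real parts of the eigenvalues. If $\epsilon=0$, then $b+b'$ is nilpotent. If $\epsilon=1$, then \eqref{triple} defines a representation of $\mathfrak{sl}_2(\CC)$ with highest weights at most $k$, in which $b+b'$ is conjugate to $P$.
\end{proof}

\begin{proposition}\label{weights}
Let $\ggo$ be SKT and let $\mg$ be a nilpotent $J$-invariant ideal. Suppose that $[Jx,x]\equiv\epsilon x$ modulo $\mg$, with $\epsilon\in\{0,1\}$. Then the real parts of the eigenvalues of $\ad Jx$ lie in $[-\epsilon,\epsilon]$ on $\zg$, and in $[-\epsilon/2,\epsilon/2]$ on $\vg$.
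\end{proposition}

\begin{proof}
By Theorem \ref{AN} and Lemma \ref{dictionary}, $W$ and $\vg$ are $\ggo/\mg$-modules and $F$ is equivariant. The vector $Z=Jx+ix\in\ggo^{1,0}$ satisfies $[Z,\bar Z]\equiv-\epsilon(Z-\bar Z)$. On $W_\CC$, and by integrability also on $\vg_\CC$, it acts as $a+b$, with $a$ of degree $0$ and $b$ of degree $1$. Since $F$ preserves degrees, it is equivariant for each of $a,b,\bar a,\bar b$.

Put $b'=\bar b$. For any Hermitian product such that $\bar a=-a^*$, the relation for $[Z,\bar Z]$ splits by degrees into \eqref{relations}, and $Jx$ acts as $\frac12(a-a^*+b+b')$.

On $W$ we use the inner product $\kappa|_{W_+}-\kappa|_{W_-}$. Skewness for $\kappa$ gives $\bar a=-a^*$ and $b'=b^*$. So Lemma \ref{sl2} applies with $k=2$, and the claim for the quotient $\zg$ of $W$ follows.

To find a suitable inner product on $\vg$, let $\psi(u)=F(u,Ju)\in W_-$. By Theorem \ref{AN}, $-\kappa(\psi(u),\psi(w))\geq0$, and $\psi(u)\neq0$ for $u\neq0$. Let $K$ be the closed group of transformations of $\vg\oplus W$ generated by the flows of the real and imaginary parts of $a$. It acts orthogonally on $W$, commutes with $J$ on $\vg$, and makes $\psi$ equivariant. Thus it preserves the proper function $|\psi|$ on $\vg$, and it is compact.

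Let $\xi=\sum_i\psi(u_i)$, where $\{u_i\}$ is an orthonormal basis for some $K$-invariant inner product on $\vg$. This vector does not depend on the orthonormal basis. So it is fixed by $K$, which gives $a\xi=0$, and $-\kappa(\xi,\psi(u))>0$ for $u\neq0$. Hence
\[
\sigma(u,w)=-\kappa(\xi,F(u,w))
\]
is a positive $K$-invariant $(1,1)$-form on $\vg$. For the metric $\sigma(\cdot,J\cdot)$ we have $\bar a=-a^*$.

Since $b$ anticommutes with $J$, we have $\sigma(b'^*u,w)=-\sigma(u,bw)$. Therefore $e=b-b'^*$ satisfies
\[
\sigma(eu,w)=\sigma(bu,w)+\sigma(u,bw)=\kappa(b\xi,F(u,w)).
\]
On $W_\CC$ we already know that $[a,b]=-\epsilon b$, so $ab\xi=-\epsilon b\xi$. As $\sigma$, $\kappa$ and $F$ are $a$-invariant,
\[
\sigma([a,e]u,w)=\kappa(ab\xi,F(u,w))=-\epsilon\,\sigma(eu,w).
\]
Thus Lemma \ref{sl2} applies to $\vg_\CC$ with $k=1$.
\end{proof}

\section{Proofs of Theorem \ref{structure} and Theorem \ref{main}(i)}\label{proofs}

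\subsection{The complete case}

\begin{proposition}\label{rigid}
A complete solvable SKT Lie algebra has real rank zero.
\end{proposition}

\begin{proof}
We argue by induction on the dimension. Recall that a linear form $\lambda$ vanishes on $\ggo^{0,1}$ if and only if $\lambda\circ J=i\lambda$.

Suppose first that $\ggo'+J\ggo'\neq\ggo$, and choose a $J$-invariant ideal $\hg\supset\ggo'$ of codimension $2$. It is complete by Lemma \ref{subcomplete}, so by induction its weights are imaginary on $\hg$. An imaginary form with $\lambda\circ J=i\lambda$ is zero, so Lemma \ref{modify}(i) applies. It gives a modification in which $\hg$ is a nilpotent ideal containing all brackets. Proposition \ref{weights} with $\epsilon=0$ now applies to every $x$, and shows that the real rank is zero.

Suppose now that $\ggo'+J\ggo'=\ggo$. A form which vanishes on $\ggo'$ and on $\ggo^{0,1}$ is then zero. By Lemma \ref{modify}(ii) with $\hg=\ggo$, there is a Cartan subalgebra $\cg$ whose weight spaces are $J$-invariant. Thus $J$ preserves $\cg$ and the spaces
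\[
\ggo^\mu=\ggo\cap\bigoplus_{\re\lambda=\mu}\ggo_\lambda,\qquad\mu\in\cg^*.
\]
If the real rank is positive, choose $\mu\neq0$ with $\ggo^\mu\neq0$ and $\ggo^{2\mu}=0$. Then $\kg=\cg\oplus\ggo^\mu$ is a complete SKT subalgebra of positive real rank. Since $\cg$ is nilpotent and non-zero, $\cg'+J\cg'\neq\cg$ by \cite[Corollary 1.4]{Sal01}. So $\kg'+J\kg'\neq\kg$, which contradicts the first case.
\end{proof}

\subsection{General case}

\begin{proposition}\label{kernel}
Let $\ggo$ be a solvable SKT Lie algebra. There is $\theta\in\ggo^*$ such that $\Omega=d\theta$ is a semipositive $(1,1)$-form whose kernel $\mg$ has the following properties:
\begin{enumerate}[\rm(i)]
\item $\theta(\mg)=0$;
\item $\mg$ is a complete $J$-invariant subalgebra;
\item $\mg$ acts on $\ggo/\mg$ by skew-symmetric maps for $\Omega(\cdot,J\cdot)$;
\item the roots of $\ggo$ are imaginary on $\mg$.
\end{enumerate}
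\end{proposition}

\begin{proof}
For each half-plane step $j$ in Proposition \ref{tower}, let $\varrho_j=\im z-f_j(w)$. This is a real-analytic function on $Y_{j-1}\times\CC$. An element $g\in G$ acts between the fibres by $z\mapsto\mu_g(w)z+\nu_g(w)$. The holomorphic function $\mu_g$ is real and positive, since $g$ preserves $Y_j$, and so it is constant. Hence $\varrho_j\circ g=\mu_g\varrho_j$.

Up to an additive constant, the pull-back $\chi_j$ of $-\log\varrho_j$ to $G$ is therefore a homomorphism to $\RR$. Since $f_j$ is plurisubharmonic,
\[
dd^c\chi_j\geq d\chi_j\wedge d^c\chi_j,\qquad\text{where }d^c\chi_j=-d\chi_j\circ J.
\]
Put $\theta=\sum_jd^c\chi_j$. The kernel $\mg$ of the closed semipositive $(1,1)$-form $\Omega=d\theta$ is a $J$-invariant subalgebra. By the inequality, every $d\chi_j$ vanishes on $\mg$. This proves (i).

Let $M\subset G$ be the connected subgroup of $\mg$. Take $\xi\in\mg_\CC$ and $p\in\iota(M)$, and let $\gamma_j:\CC\to X_j$ be the projection of the curve $s\mapsto\exp(s\xi)p$. This curve lies in $\iota(M)$ for small $s$. We claim that $\gamma_j(\CC)\subset Y_j$. Assume this for $j-1$. At a plane step there is nothing to prove. At a half-plane step, $\varrho_j\circ\gamma_j$ is real-analytic on $\CC$ and equals a positive constant near $0$, hence everywhere. This proves the claim, and (ii) follows from Lemma \ref{subcomplete}.

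The action of $M$ on $\ggo/\mg$ preserves the symplectic form induced by $\Omega$. Consider the holomorphic map
\[
\CC^k\cong M_\CC/Q_M\longrightarrow\operatorname{Gr}((\ggo/\mg)_\CC),\qquad aQ_M\longmapsto(\Ad(a)\qg+\mg_\CC)/\mg_\CC.
\]
By (ii) we can always take $a\in M$. So the image lies in the Siegel space of complex structures compatible with $\Omega$, which is biholomorphic to a bounded domain. By Liouville's theorem the map is constant (compare \cite{Bur82}). Thus $M$ also preserves $J$ on $\ggo/\mg$, which gives (iii). Finally, (iv) follows from (ii), (iii) and Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We check the hypothesis of Lemma \ref{modify} for $\hg=\ggo$. Let $\lambda$ be a difference of two weights with $\lambda\circ J=i\lambda$. It is imaginary on $\mg$, so $\lambda(\mg)=0$. Hence there is $x\in\ggo$ with
\[
\Omega(x,\cdot)=\re\lambda,\qquad\Omega(Jx,\cdot)=\im\lambda.
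\]
Since $\lambda(\ggo')=0$, the equation $d\Omega(x,Jx,\cdot)=0$ says that $[x,Jx]\in\mg$. Then $\Omega(x,Jx)=-\theta([x,Jx])=0$, so $x\in\mg$ and $\lambda=0$.

Lemma \ref{modify}(i) now gives a completely solvable modification $\ggo^\phi$. It satisfies $\phi(\ngo)=0$, and $\phi=0$ if $\ggo$ is completely solvable.

Apply Proposition \ref{kernel} to $\ggo^\phi$, and let $\theta$ and $\mg$ now denote the resulting objects. The roots are both real and imaginary on $\mg$, so $\mg$ acts nilpotently on $\ggo^\phi$. Its action on $\ggo^\phi/\mg$ is also skew-symmetric, hence zero. Thus $\mg$ is a nilpotent ideal, and it is at most $2$-step nilpotent by Theorem \ref{AN}. The form $\theta$ makes $\sg=\ggo^\phi/\mg$ a normal $j$-algebra. The roots of $\ggo^\phi$ factor through $\sg/\sg'$ and include the $\alpha_i$, so the rank of $\sg$ is $r$.

The homomorphism from $G^\phi$ to the group of $\sg$ is the required submersion. Its fibres are biholomorphic to $\CC^k$ because $\mg$ is complete. The Stein property was proved in Proposition \ref{tower}.
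\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Let $\ggo^\phi$, $\mg$ and $\sg$ be as above. Since $\phi(\ngo)=0$, the nilradical $\ngo$ of $\ggo$ is an ideal of $\ggo^\phi$ with unchanged bracket. So it lies in the nilradical $\tilde\ngo$ of $\ggo^\phi$, which is the preimage of $\sg'$. Each $\phi(x)$ preserves $\ngo_k$ and has trace zero on it, so \eqref{unimod} also holds in $\ggo^\phi$.

In the notation of Section \ref{jalg}, let $x_l\in\ggo^\phi$ be a lift of $E_l+\dots+E_r$, and put
\[
h=2(Jx_1+\dots+Jx_r).
\]
Then $\alpha_i(h)=2i$, and $[Jx_l,x_l]\equiv x_l$ modulo $\mg$. Roots are linear forms, so by \eqref{roots} and Proposition \ref{weights} the eigenvalues of $\ad h$ lie in
\begin{equation}\label{intervals}
[1,2r]\ \text{ on }\tilde\ngo/\mg,\qquad[-r,r]\ \text{ on }\mg/\zg,\qquad[-2r,2r]\ \text{ on }\zg.
\end{equation}

The semisimple part of $\ad h$ is a derivation. Choose complements $\mg=\zg\oplus V$ and $\tilde\ngo=\mg\oplus U$ invariant under it. Then $\tilde\ngo_k$ is spanned by iterated brackets of $k+1$ eigenvectors taken from $\zg$, $V$ and $U$. Both $\mg$ and $\zg$ are ideals, $[\mg,\mg]\subset\zg$ and $[\mg,\zg]=0$. So in a non-zero bracket all the factors lie in $U$, except for either one factor in $\zg$ or at most two in $V$. By \eqref{intervals}, the eigenvalues of $\ad h$ on $\tilde\ngo_k$ are at least $k-1-2r$.

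For $k=2r+2$, they are therefore positive on $\ngo_k\subset\tilde\ngo_k$. Now \eqref{unimod} gives $\ngo_{2r+2}=0$.
\end{proof}

\begin{remark}
The lattice is used only through \eqref{unimod}. Without it, the upper bounds in \eqref{intervals} show that the nilradical of any solvable SKT Lie algebra is at most $(4r+2)$-step nilpotent. We do not claim that this weaker bound is optimal.
\end{remark}

\begin{proof}[Proof of Corollary \ref{CY}]
If $r=0$, then $G^\phi$ is at most $2$-step nilpotent and $\Gamma$ is a lattice of $T\ltimes G=T\ltimes G^\phi$. By Auslander's Bieberbach theorem \cite{Aus60}, $\Gamma\cap G^\phi$ is a lattice of $G^\phi$ and has finite index in $\Gamma$. So (ii) implies (iv). By Theorem \ref{structure} and Liouville's theorem, (iv) implies (iii) and (iii) implies (ii).

By averaging, (i) holds if and only if the Chern--Ricci form of an invariant metric vanishes. We take a $T$-invariant metric and compute in the unimodular Lie algebra $\ggo^\phi$, where this form is $-\frac12\tr(J\ad[\cdot,\cdot])$ by \cite{Vez13}. The function $\tr(J\ad\cdot)$ vanishes on $\mg$, because $\mg$ acts trivially on $\sg$, $\vg$ and $\zg$. So (ii) implies (i).

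Suppose that $r>0$, and let $x=x_1$. As $[Jx,x]\equiv x$ modulo $\mg$, it suffices to show that $\tr(J\ad x)<0$. The contribution of $\sg$ is $-\dim\sg_1<0$, by Section \ref{jalg}.

On $\vg_\CC$ and $W_\CC$, the element $x$ acts as $\frac1{2i}(P+b-b')$, where $b',P,b$ satisfy \eqref{triple} with $\epsilon=1$. In particular, $P\leq0$ on $\ker b$ and $P\geq0$ on $\ker b'$. So $\vg$ contributes $\frac12(\tr P|_{\vg^{1,0}}-\tr P|_{\vg^{0,1}})\leq0$.

Put $\tau=\tr P|_{W^{-1}}=-\tr P|_{W^1}$. By \eqref{blocks},
\[
\tr(JA_x)+\tr A_{Jx}=\tr(JR_x)=-\tau.
\]
The negative eigenvalues of $P$ on $W^1$ add up to $-\tau$, and there are none on $W^{-1}$. Since $b'^2W^0=0$, the only possible one on $W^0$ is $-1$. The map $b'$ embeds that eigenspace into the $1$-eigenspace in $W^{-1}$, so its dimension is at most $\tau$. Hence the negative eigenvalues of $P$ add up to at least $-2\tau$. The real parts of the eigenvalues of $\rho(Jx)$ are the eigenvalues of $P/2$, so $\tr A_{Jx}\geq-\tau$. Thus $\zg$ contributes $\tr(JA_x)\leq0$.
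\end{proof}

\section{Construction of examples}\label{examples}

In this section we prove Theorem \ref{main}(ii), by using Lemma \ref{dictionary} in the opposite direction. Fix $r\geq0$ and put $m=2r+2$.

\subsection{The SKT Lie algebra}\label{construction}
Let $\vg=\CC^{m-1}$. Let $I$ be the matrix with ones on the antidiagonal and zeros elsewhere, and write $u^\dagger=u^*I$. Consider
\[
\lgo=\{A:A^*I+IA=0\}\cong\mathfrak u(r+1,r),\qquad\kappa(A,B)=\tr(AB)+\tr A\,\tr B.
\]
We have $\lgo=\kg\oplus\pg$, the skew-Hermitian and Hermitian parts. The invariant form $\kappa$ is negative definite on $\kg$ and positive definite on $\pg$. We give $\vg$ the complex structure $J=iI\in\kg$, and $\pg$ the complex structure $\frac12\ad(iI)$. The map
\[
F:\Lambda^2_\RR\vg\longrightarrow\lgo,\qquad F(u,w)=uw^\dagger-wu^\dagger,
\]
is $\lgo$-equivariant. If $\nu$ is the column of coordinate $1$-forms of $\vg$, then $F=\nu\wedge\nu^\dagger$ and $\nu^\dagger\wedge\nu=-\tr F$. Hence $\tr(F\wedge F)=-\tr F\wedge\tr F$, that is,
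\begin{equation}\label{fierz}
\kappa(F\wedge F)=0.
\end{equation}

Let $\dg$ and $\ug$ be the diagonal and the strictly upper triangular matrices in $\lgo$. They have dimensions $2r+1$ and $r(2r+1)$, and $\dim(\dg\cap\kg)=r+1$. Let $\ag$ be any complement of $\dg\cap\kg$ in $\dg$; it will be chosen in Section \ref{lattice}. Then $\sg=\ag\oplus\ug$ is a solvable subalgebra complementary to $\kg$. The Hermitian symmetric space of $(\lgo,\kg)$ gives it a K\"ahler structure, with
\[
\sg^{1,0}=\sg_\CC\cap(\kg_\CC\oplus\pg^{1,0}).
\]

Choose $e\in\{0,1\}$ with $r+1+e$ even, and form the orthogonal sum
\[
(W,\kappa)=(\lgo,\kappa)\oplus(\dg,-\kappa)\oplus\RR^{e,e}.
\]
Let $\sg$ act by $\ad$ on the first summand and trivially on the other two. Split the sum of the last two orthogonally as $R_+\oplus R_-$, with $R_+$ positive and $R_-$ negative definite. Since $\dim R_+=r+1+e$, we can choose an orthogonal complex structure on $R_+$. Put $W_+=\pg\oplus R_+$ and $W_-=\kg\oplus R_-$.

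Let $L\subset W$ be the sum of $\ug$, the diagonal $\{(D,D):D\in\dg\}$ and a maximal isotropic subspace of $\RR^{e,e}$. It is isotropic, $\sg$-invariant and of half dimension. Put $\zg=W/L$. The map $(A,D)\mapsto A-D$ gives an isomorphism of $\sg$-modules
\[
\zg\cong(\lgo/\ug)\oplus\RR^e.
\]
We define
\[
\mg=\vg\oplus\zg,\qquad[u,w]=F(u,w)+L,\qquad[\mg,\zg]=0,\qquad\ggo=\sg\ltimes\mg.
\]

Each $z\in\zg$ has unique lifts $z_\pm\in W_\pm$. We transport to $\zg$ the complex structure of $W_+$ and the inner product $\frac12\kappa|_{W_+}$. We use the Euclidean inner product on $\vg$, and declare $\sg$, $\vg$ and $\zg$ orthogonal.

\begin{proposition}\label{isSKT}
These data define an SKT structure on $\ggo$.
\end{proposition}

\begin{proof}
Since $z_+-z_-\in L$ is isotropic, $\kappa(z_-,z_-)=-2|z|^2$. So $z_\pm\mapsto(z,\pm z)$ identifies $W$ with the graded quadratic space of Section \ref{hodge}, and $L$ with $0\oplus\zg$.

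On $\vg_\CC$ and $\lgo_\CC$, the element $iI$ acts in degree $k$ as the scalar $2ik$. By equivariance, $F$ preserves degrees, and the elements of $\sg^{1,0}$ act on $\vg_\CC$ and $W_\CC$ with components of degrees $0$ and $1$. In particular $\sg^{1,0}\oplus\vg^{1,0}\oplus\zg^{1,0}$ is a subalgebra, so $J$ is integrable. For $u\neq0$, the vector $F(u,Ju)\in W_-$ is non-zero, as its trace is $-2i|u|^2$. Thus $\zg$ is the center of $\mg$. By the uniqueness in Lemma \ref{dictionary}(i), our $F$ and the action of $\sg$ on $W$ are the maps $F$ and $\rho$ of that lemma.

Write the fundamental form as $\omega_\sg+\omega_\vg+\omega_\zg$. The first term is closed since $\sg$ is K\"ahler. The second is closed since $\omega_\vg(u,w)=\re(iw^\dagger u)$ is $\lgo$-invariant. Now grade the Lie algebra $\ggo$ by giving $\sg,\vg,\zg$ the weights $0,1,2$. Then $\omega_\zg$ has weight $4$, and hence so do $c$ and $dc$. The only components of $dc$ left to consider are
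\[
dc(\sg,\sg,\zg,\zg),\qquad dc(\sg,\vg,\vg,\zg),\qquad dc(\vg,\vg,\vg,\vg).
\]
They vanish by Lemma \ref{dictionary}(ii), because $W$ is an $\sg$-module, $F$ is equivariant, and \eqref{fierz} holds.
\end{proof}

\subsection{The nilradical}
We have $\ggo=\ag\ltimes(\mathfrak f\oplus\RR^e)$, where $\mathfrak f=\ug\oplus\vg\oplus(\lgo/\ug)$ and $\RR^e$ is central. The algebra $\mathfrak f_\CC$ has a dihedral symmetry, similar to the cyclic symmetry observed in \cite{BV23}.

To see it, consider the associative algebra with basis $e_{a,b}=e_{a+m,b+m}$, for integers $a,b$ with $0<b-a\leq m$. Its only non-zero products are $e_{a,b}e_{b,c}=e_{a,c}$, for $c-a\leq m$. Let $\mathcal N$ be the complex Lie algebra generated by the elements $y_a=e_{a,a+1}$, $a\in\ZZ/m$. It has a basis consisting of the $e_{a,b}$ with $b-a<m$ and the $e_{a,a+m}-e_{0,m}$ with $0<a<m$. So $\mathcal N$ is exactly $m$-step nilpotent. Let $\mathcal N_\ZZ$ be the $\ZZ$-span of this basis.

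Through $u\mapsto(u,u^\dagger)$, the space $\vg_\CC$ is the sum of the spaces of columns and of rows. Let $v_a$ and $v^a$ be their standard bases, and let $E_{ab}$ be the elementary matrices. Then $F(v_a,v^b)=E_{ab}$, while $F$ vanishes on two columns and on two rows. Comparing brackets, we obtain an isomorphism $\mathfrak f_\CC\cong\mathcal N$ given by
\begin{gather*}
E_{ab}\mapsto e_{a,b}\quad(a<b),\qquad v_a\mapsto e_{a,m},\qquad v^b\mapsto e_{0,b},\\
E_{ab}+\ug_\CC\mapsto e_{a,m+b}-\delta_{ab}e_{0,m}\quad(a\geq b).
\end{gather*}

An element $\operatorname{diag}(d_1,\dots,d_{m-1})\in\dg$ satisfies $d_{m-a}=-\bar d_a$. It acts on $y_a$ as $\tau_a=d_a-d_{a+1}$, where $d_0=d_m=0$. This identifies
\begin{equation}\label{torus}
\dg=\Big\{(\tau_a)\in\CC^{\ZZ/m}:\ \tau_{-1-a}=\bar\tau_a,\ \sum\tau_a=0\Big\},
\end{equation}
and $\dg\cap\kg$ consists of the imaginary vectors.

Each line $\CC y_a$ is a weight space of $\dg$, so conjugation with respect to $\mathfrak f$ sends $y_a$ to a multiple of $y_{-1-a}$. Any rescaling of the generators extends to an automorphism of $\mathcal N$, and $a\mapsto-1-a$ has no fixed point because $m$ is even. We may therefore assume that $\bar y_a=y_{-1-a}$.

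The maps $a\mapsto a+2$ and $a\mapsto-1-a$ generate a dihedral group $\mathsf D$ of order $m$, which acts simply transitively on $\ZZ/m$. Its action on the $y_a$ extends to $\mathcal N_\ZZ$, through the automorphisms
\[
e_{a,b}\mapsto e_{a+2,b+2},\qquad e_{a,b}\mapsto(-1)^{b-a+1}e_{-b,-a}.
\]

\subsection{The lattice}\label{lattice}
As for Oeljeklaus--Toma manifolds \cite{OT05}, the lattice comes from units of a number field.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $p\equiv1\pmod{2m}$ be a prime. The ring class field of conductor $p$ of $\QQ(i)$ is Galois over $\QQ$ and cyclic of degree $(p-1)/2$ over $\QQ(i)$, and complex conjugation acts on this cyclic group by inversion \cite[\S7.D and Lemma 9.3]{Cox89}. Let $\mathbb K\subset\CC$ be its subfield of degree $r+1$ over $\QQ(i)$. We identify $\operatorname{Gal}(\mathbb K/\QQ)$ with $\mathsf D$ so that complex conjugation is $a\mapsto-1-a$.

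Let $\Lambda$ be the set of fixed points of the diagonal action of $\mathsf D$ on $\mathcal O_{\mathbb K}\otimes\mathcal N_\ZZ\subset\mathcal N$. It is closed under the bracket, and it lies in $\mathfrak f$ because $\bar y_a=y_{-1-a}$. By Galois descent, it is a full lattice in the vector space $\mathfrak f$.

A unit $\varepsilon\in\mathcal O_{\mathbb K}^*$ defines an automorphism $t_\varepsilon$ of $\mathcal N$ by
\[
t_\varepsilon(y_{\gamma(0)})=\gamma(\varepsilon)\,y_{\gamma(0)},\qquad\gamma\in\mathsf D.
\]
It preserves $\mathcal O_{\mathbb K}\otimes\mathcal N_\ZZ$ and commutes with the diagonal action, so $t_\varepsilon\Lambda=\Lambda$. Choose logarithms of the numbers $\gamma(\varepsilon)$ in conjugate pairs. Their sum is $\sum\log|\gamma(\varepsilon)|=0$, so by \eqref{torus} we have $t_\varepsilon=\exp D_\varepsilon$ for some $D_\varepsilon\in\dg$.

The field $\mathbb K$ is totally imaginary of degree $2r+2$. By Dirichlet's unit theorem, there are units $\varepsilon_1,\dots,\varepsilon_r$ such that the real parts of the vectors $D_{\varepsilon_j}$ are linearly independent. These vectors span a complement of $\dg\cap\kg$, which we take as $\ag$. Then $\ggo$ has real rank $r$, and its nilradical is $\ngo=\mathfrak f\oplus\RR^e$, which is exactly $(2r+2)$-step nilpotent.

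By Malcev's theorem \cite[Theorem 2.12]{Rag72}, $\exp(\Lambda\oplus\ZZ^e)$ generates a lattice $\Gamma_N$ of $N=\exp\ngo$. It is invariant under the $t_{\varepsilon_j}$, so $\Gamma=\ZZ^r\ltimes\Gamma_N$ is a lattice of $G=\ag\ltimes N$. By Proposition \ref{isSKT}, $\Gamma\backslash G$ has an invariant SKT structure.
\end{proof}

\begin{example}
The solvmanifold just constructed has real dimension $(2r+2)^2-1+r+e$. For $r=0$ it is a primary Kodaira surface. For $r=1$ it has complex dimension $8$, its nilradical is $4$-step nilpotent of codimension one, and its universal cover fibres over the unit ball of $\CC^2$.
\end{example}

\end{document}
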